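# The Hodge–Deligne polynomial of $\overline{\mathcal M}_{1,n}$ without modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Kiem's formulas for the Hodge–Deligne polynomial of $\overline{\mathcal M}_{1,n}$. Earlier proofs rest on the Eichler–Shimura isomorphism, the dimension formula for cusp forms, and Hodge theory with twisted coefficients. We use none of these. Weierstrass equations of discriminant one form a once-punctured torus, so the one nontrivial cohomology group that we need has dimension $k+1$. We write down $k/2$ holomorphic forms in it. These and their conjugates leave a single class, which is identified using the connectedness of the moduli space.

## 1. The theorem and what is new

We work over $\mathbb C$, with rational cohomology. Write $e(X)\in\mathbb Z[u,v]$ for the compactly supported Hodge–Deligne polynomial, and put $q=uv$.

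For $g\ge1$ and $r+s\ge1$, let $\overline{\mathcal M}_{g,r|s}$ be Hassett's stack of stable curves with $r$ markings of weight $1$ and $s$ markings of very small weight. Thus $\overline{\mathcal M}_{g,n|0}=\overline{\mathcal M}_{g,n}$. Let $S(n,j)$ be the Stirling numbers of the second kind, and set
$$
\alpha_{ij}=\binom{2j}{i}-\binom{2j}{i-1},\qquad
\beta_k=\begin{cases}\lfloor k/12\rfloor-1,&k\equiv2\pmod{12},\\ \lfloor k/12\rfloor,&\text{otherwise.}\end{cases}
$$

**Theorem** (Kiem [K1, Theorems 1.1 and 1.2]).

**(A)** *Let $g\ge1$. Let $\mathbf H$ be any ring-valued invariant of smooth proper Deligne–Mumford stacks such that*
$$\mathbf H_{\mathrm{Bl}_ZY}=\mathbf H_Y+\mathbf H_Z(\mathbf H_{\mathbb P^{c-1}}-1)$$
*for smooth centres $Z$ of codimension $c$. Let $\mathbf H_{r|s}$ be its value on $\overline{\mathcal M}_{g,r|s}$. Then for $r,n\ge1$ and $s\ge0$,*
$$
\mathbf H_{r|s}=\mathbf H_{r-1|s+1}+\sum_{k=0}^{s-2}\binom sk\mathbf H_{r|k}\,(\mathbf H_{\mathbb P^{s-k-1}}-1),\tag{1}
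$$
$$
\mathbf H_{n|0}=\mathbf H_{0|n}+\sum_{r=1}^{n-2}\ \sum_{k=0}^{n-r-2}\binom{n-r}k\mathbf H_{r|k}\,(\mathbf H_{\mathbb P^{n-r-k-1}}-1).\tag{2}
$$
*The values $\mathbf H_{0|n}$ determine all $\mathbf H_{r|s}$.*

**(B)** *For $n\ge1$ we have $e(\overline{\mathcal M}_{1,0|n})=I_n+B_n$, where*
$$
I_n=\sum_{j=0}^{\lfloor (n-1)/2\rfloor}\binom{n-1}{2j}(q+1)^{n-1-2j}
\Big[\alpha_{jj}q^{j+1}-\sum_{i=0}^{j-1}\alpha_{ij}q^i\big(1+\beta_{2j-2i+2}(u^{2j-2i+1}+v^{2j-2i+1})\big)\Big],
$$
$$
B_n=\sum_{j=1}^{\min(2,n)}S(n,j)\,\frac{(q+1)^{n-j}+(q-1)^{n-j}}2+\sum_{j=3}^nS(n,j)\,\frac{(j-1)!}2\,(q-1)^{n-j}.
$$

Together, (A) and (B) compute $e(\overline{\mathcal M}_{1,n})$. Setting $u=v=-t$ gives the Poincaré polynomial.

### Previous proofs

Getzler [G1, G2] first computed $e(\overline{\mathcal M}_{1,n})$, even $S_n$-equivariantly, using modular operads and mixed Hodge modules. Petersen [P] replaced the operadic step by a direct count of necklaces. Kannan, Serpente and Yun [KSY] proved a change of variables that gives (A) for $\mathbf H=e$.

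Kiem [K1] proved the theorem as stated, and his is the simplest earlier proof that I know. He treats the equivariant reduction and genus two in [K2]. Cotti [C] proves the recursion for all motivic measures and resums (B), taking the local-system formulas from [K1].

The substantial step is the term $I_n$, the contribution of the smooth curves. The computations above obtain it from the Eichler–Shimura description of $H^*_c(\mathcal M_{1,1},\operatorname{Sym}^kV)$, where $V$ is the standard local system.

### What is new

We compute $I_n$ directly. Each of the four inputs to the known computation is replaced by an elementary step.

| Input to the known proof | Replacement |
|---|---|
| Mixed Hodge structures with twisted coefficients, and their compatibility with the Leray spectral sequence | Pullbacks and products with divisor classes, with constant coefficients |
| The Eichler–Shimura isomorphism, with its Hodge types | A punctured torus has Euler characteristic $-1$, and $k/2$ explicit forms are square-integrable |
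| The dimension formula for cusp forms | Counting integers in one residue class modulo $6$ |
| The exact sequence at the cusp and the weight of its boundary term | The constant term of $e(\overline{\mathcal M}_{1,0\vert n})$ is $1$ |

No modular form occurs, and local systems are used only topologically.

The split into smooth and nodal curves is Kiem's. The necklace count in §3 and the wall crossing in §4 are streamlined versions of his arguments, with oriented necklaces in the spirit of [P]. We also prove the blowup statement that [K1] quotes from [H, Remark 4.6].

Three other ideas are borrowed. The signed-permutation projector is Scholl's [S]; see also [CF]. The discriminant-one family is Shioda's modular surface for the commutator subgroup of $SL_2(\mathbb Z)$; see [SS]. Comparing holomorphic forms with a topological dimension is also the pattern of the classical proof of Eichler–Shimura. The point here is that on this family both counts are immediate.

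### Background used

We use Deligne's mixed Hodge structure on $H^*_c(X,\mathbb Q)$ and its basic properties [D, PS].

- It is compatible with proper pullback, cup product, the Künneth formula, and the long exact sequence of a closed subvariety. So $e$ is additive and is unchanged by bijective morphisms.
- Its Hodge numbers are symmetric, and its Hodge types lie in $[0,\dim X]^2$.
- For a finite group $G$, we have $H_c^*(X/G)=H^*_c(X)^G$.
- If $X$ is projective with quotient singularities, then $H^i(X)$ is pure of weight $i$.

For a stack, $e$ means $e$ of the coarse space. We also apply $e$ to graded mixed Hodge structures.

Given rational weights $\lambda_i\in(0,1]$, a connected projective nodal curve $C$ with smooth markings $p_i$ is *stable* if coincident markings have total weight at most $1$ and $\omega_C(\sum\lambda_ip_i)$ is ample. From Hassett we use only [H, Theorem 2.1]: these curves form a smooth, proper, connected Deligne–Mumford stack of dimension $3g-3+n$, with projective coarse space.

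## 2. Smooth curves

Let
$$F=\{(a,b)\in\mathbb C^2:\ 4a^3+27b^2=1\}.$$
This is a genus one curve $\overline F$ minus one point $\infty$, so $\chi(F)=-1$. The functions $a$ and $b$ have poles of orders $2$ and $3$ at $\infty$, and $da/b$ is holomorphic on $\overline F$.

Let $U_m\to F$ be the $m$-fold fibre power of the family of projective curves $E:y^2=x^3+ax+b$. Every elliptic curve occurs in this family. The isomorphisms between its members are given by the action of $G=\mu_{12}$:
$$\zeta\cdot(a,b,x,y)=(\zeta^4a,\zeta^6b,\zeta^2x,\zeta^3y).$$
Take the first marking as origin. Since the markings may coincide, the locus of smooth curves in $\overline{\mathcal M}_{1,0|n}$ is $[U_{n-1}/G]$.

The group of signed $k\times k$ permutation matrices acts on $E^k$ and on $U_k$, commuting with $G$. Let
$$V_k\subset H^*(E^k),\qquad W_k\subset H^*_c(U_k)$$
be the subspaces on which it acts by the determinant. They are mixed Hodge substructures. Put $w_k=e(W_k^G)$.

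By Künneth, $V_k$ is the space of symmetric tensors in $H^1(E)^{\otimes k}$. Thus
$$e(V_k)=(-1)^kh_k,\qquad h_k:=u^k+u^{k-1}v+\dots+v^k.$$
The map $F\to[F/G]=\mathcal M_{1,1}$ is a finite covering. Hence the monodromy group of our family has finite index in $SL_2(\mathbb Z)$ and is Zariski dense in $SL_2$. So each $V_k$ is an irreducible local system on $F$.

**Lemma 1.** *We have $w_0=q$, and*
$$
e(U_m/G)=\sum_{j=0}^{\lfloor m/2\rfloor}\binom m{2j}(q+1)^{m-2j}\sum_{i=0}^j\alpha_{ij}\,q^i\,w_{2j-2i}.\tag{3}
$$

*Proof.* The quotient $F/G$ is the affine line with coordinate $a^3$, so $w_0=q$. The element $-1\in G$ acts on $W_k$ by $(-1)^k$, so $w_k=0$ for odd $k$.

Write points of a fibre as $(P_1,\dots,P_m)$, and consider the $G$-invariant divisors $D_i=\{P_i=0\}$ and $D_{ij}=\{P_i=P_j\}$ on $U_m$. On a fibre, $D_i$ spans $H^2$ of the $i$th factor. The class $D_{ij}-D_i-D_j$ spans the alternating tensors in $H^1\otimes H^1$ of factors $i$ and $j$.

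Every tensor is a symmetric tensor plus a sum of tensors each alternating in some two factors. By Künneth and induction on the degree, $H^*(E^m)$ is therefore spanned by the images of the maps
$$\theta\cup\pi^*:V_k\longrightarrow H^*(E^m).$$
Here $\pi:E^m\to E^k$ is a coordinate projection and $\theta$ is a product of some number $c$ of these divisors. The maps commute with monodromy and the $V_k$ are irreducible. So some subfamily of them gives an isomorphism
$$\bigoplus_\nu V_{k_\nu}(-c_\nu)\cong H^*(E^m),$$
where the $\nu$th summand is shifted in degree by $2c_\nu$.

The same projections and divisors exist on $U_m$, and the projections are proper. They give a $G$-equivariant morphism of mixed Hodge structures
$$\bigoplus_\nu W_{k_\nu}(-c_\nu)\longrightarrow H_c^*(U_m).$$
It is bijective, because it is so on the second page of the topological Leray spectral sequence. Hence
$$
(q+1-u-v)^m=\sum_\nu(-1)^{k_\nu}q^{c_\nu}h_{k_\nu},\qquad e(U_m/G)=\sum_\nu q^{c_\nu}w_{k_\nu}.
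$$
The polynomials $q^ch_k$ are linearly independent, so the first identity determines the pairs $(k_\nu,c_\nu)$. Only even $k_\nu$ contribute to the second. Now (3) follows from the binomial theorem and the identity $(u+v)^{2j}=\sum_{i=0}^j\alpha_{ij}q^ih_{2j-2i}$. ∎

We recall a standard fact. Let $U$ be a smooth quasi-projective variety of dimension $N$ with a finite group action. Then the $(N,0)$ part of $H^N_c(U)$ is equivariantly isomorphic to the space of square-integrable holomorphic $N$-forms on $U$.

Indeed, take an equivariant smooth projective compactification $\overline U$ with normal crossing boundary. By Laurent expansion, a holomorphic $N$-form is square-integrable exactly when it extends to $\overline U$. The boundary has dimension less than $N$, so $H^N_c(U)\to H^N(\overline U)$ is an isomorphism on $(N,0)$ parts.

**Lemma 2.** *For even $k>0$,*
$$w_k=-\varepsilon_k-\beta_{k+2}(u^{k+1}+v^{k+1})\qquad\text{for some }\varepsilon_k\in\{0,1,q,q^2,\dots\}.$$

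*Proof. The dimension.* By Leray, $W_k\cong H_c^{*-k}(F,V_k)$ as a graded vector space. Here $H^0_c=0$ because $F$ is not compact. Also $H^2_c=0$, because an irreducible local system of rank greater than one has no coinvariants. So $W_k$ lies in degree $k+1$, and
$$\dim W_k=-\chi(F)\operatorname{rank}V_k=k+1.$$

*The forms.* For each integer $d\ge0$ with $d\ne1$, choose a monomial $f_d=a^ib^j$ with $2i+3j=d$. Consider the holomorphic top forms
$$
\omega_d=f_d\,\frac{da}b\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_k}{y_k},\qquad 0\le d\le k/2,\quad d\ne1,
$$
on $U_k$. There are $k/2$ of them. They are linearly independent, since $f_d$ has a pole of order exactly $d$ at $\infty$. Signed permutations act on them by the determinant.

We claim that they are square-integrable. This needs checking only over a neighbourhood of $\infty$, where we take a local coordinate $t$. Substituting $x=\xi/t$ gives, up to a constant factor,
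$$
\int_{E_t}\Big|\frac{dx}y\Big|^2=|t|\int_{\mathbb C}\frac{dA(\xi)}{|\xi^3+t^2a\,\xi+t^3b|},
$$
where $dA$ is area measure. The coefficients $t^2a$ and $t^3b$ have finite nonzero limits, and the discriminant of the cubic is $-t^6$. So its roots stay bounded, two of them are at distance $\delta\asymp|t|^3$, and the third stays away from these two. By rescaling,
$$\int_{|\xi|<1}\frac{dA}{|\xi|\,|\xi-\delta|}=\int_{|\xi|<1/\delta}\frac{dA}{|\xi|\,|\xi-1|}=O(\log(1/\delta)).$$
The integral over $E_t$ is therefore $O(|t|\log(1/|t|))$. Integrating $|\omega_d|^2$ along the fibres leaves the density $O\big(|t|^{k-2d}\log^k(1/|t|)\big)$ on the $t$-disc. This is integrable, since $2d\le k$.

*The Hodge numbers.* We have shown that the Hodge numbers of $W_k$ satisfy $h^{k+1,0}=h^{0,k+1}\ge k/2$. Since $\dim W_k=k+1$, equality holds, and the $\omega_d$ form a basis of the $(k+1,0)$ part. One dimension is left. By Hodge symmetry it has type $(p,p)$ for some $p\ge0$. Its contribution to $w_k$ is $-q^p$ if it is $G$-invariant and $0$ otherwise.

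*The invariants.* An element $\zeta\in G$ multiplies $\omega_d$ by $\zeta^{2d-2-k}$. So the invariant forms are those with
$$d=\frac{k+2}2-6l,\qquad 1\le l\le\Big\lfloor\frac{k+2}{12}\Big\rfloor,\qquad d\ne1.$$
The condition $d\ne1$ removes one value exactly when $k+2\equiv2\pmod{12}$. There are thus $\beta_{k+2}$ invariant forms. Hodge symmetry for $W_k^G$ finishes the proof. ∎

For example, the first invariant form has $k=10$ and $d=0$. It accounts for $h^{11,0}(\overline{\mathcal M}_{1,11})=1$. The exceptional "$-1$" in $\beta_k$ records that no function on a genus one curve has just one simple pole.

## 3. Nodal curves and the proof of (B)

A curve in $\overline{\mathcal M}_{1,0|n}$ has no rational tails. If it is singular, it is therefore a cycle of $j\ge1$ rational curves, each carrying a marking.

Orient the cycle, so that the smooth part of each component is identified with $\mathbb C^*$ up to scaling. An oriented curve is then given by a cyclically ordered partition of the markings into $j$ blocks, together with a point of $(\mathbb C^*)^n/(\mathbb C^*)^j$. So oriented curves form a disjoint union of tori, with $(j-1)!\,S(n,j)$ tori of dimension $n-j$. The quotient of this union by reversal of orientation maps bijectively onto the nodal locus of the coarse space.

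Reversal preserves a torus exactly when $j\le2$, and then acts on it by inversion. Inversion acts by $-1$ on $H^1_c(\mathbb C^*)$ and by $+1$ on $H^2_c(\mathbb C^*)$. Taking its trace thus replaces each factor $q-1$ by $q+1$. Averaging the traces of the identity and of reversal gives
$$
e(\text{nodal locus})=\frac12\sum_{j=1}^n(j-1)!\,S(n,j)(q-1)^{n-j}+\frac12\sum_{j=1}^{\min(2,n)}S(n,j)(q+1)^{n-j}=B_n.\tag{4}
$$
Hence
$$e(\overline{\mathcal M}_{1,0|n})=e(U_{n-1}/G)+B_n.\tag{5}$$

It remains to show that $\varepsilon_k=1$. Let $n\ge2$ and set $u=v=0$ in (5). The left side is $1$, by purity and connectedness. The first sum in (4) vanishes, as one sees from the coefficient of $z^n$ in $\log(1+(\exp z-1))=z$. Therefore
$$B_n(0)=\tfrac12\big(S(n,1)+S(n,2)\big)=2^{n-2}.$$
By Lemmas 1 and 2, equation (5) becomes
$$
\sum_{j\ge1}\binom{n-1}{2j}\varepsilon_{2j}(0)=2^{n-2}-1=\sum_{j\ge1}\binom{n-1}{2j}.
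$$
Each $\varepsilon_{2j}(0)$ is $0$ or $1$, so all those that occur equal $1$. As $n$ is arbitrary, $\varepsilon_k=1$ for every even $k>0$. Now (3) reads $e(U_{n-1}/G)=I_n$, and (5) proves (B). ∎

## 4. Proof of (A)

Let $g\ge1$, with at least one marking. Ampleness then means that every smooth rational component with two nodes carries a marking, and every one with a single node carries weight greater than $1$. So stability depends only on which sets of markings have weight at most $1$.

Take $r-1$ markings of weight $1$, a marking $p_0$ of weight $\lambda\in[\frac12,1]$, and markings $p_i$ of weight $2^{-i-1}$ for $1\le i\le s$. Call the resulting stack $M(\lambda)$. Then
$$M(\tfrac12)=\overline{\mathcal M}_{g,r-1|s+1},\qquad M(1)=\overline{\mathcal M}_{g,r|s}.$$
As $\lambda$ increases, stability changes only on passing the distinct values
$$\lambda_J=1-\sum_{i\in J}2^{-i-1},\qquad\varnothing\ne J\subset\{1,\dots,s\}.$$
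At $\lambda_J$, the single set $\{0\}\cup J$ becomes too heavy to coincide.

Let $M^-=M(\lambda_J)$, and let $M^+=M(\lambda)$ for $\lambda$ slightly larger. Let $Z\subset M^-$ be the closed substack on which $p_i=p_0$ for all $i\in J$. The merged marking has weight exactly $1$. So $Z\cong\overline{\mathcal M}_{g,r|s-|J|}$, which is smooth of codimension $|J|$.

**Lemma 3** (Hassett). $M^+\cong\mathrm{Bl}_ZM^-$.

*Proof.* Let $D\subset\mathrm{Bl}_ZM^-$ be the exceptional divisor, with local equation $\tau$. Pull back the universal curve, and let $z$ be a local fibre coordinate vanishing along $p_0$. The functions $z(p_i)$, $i\in J$, cut out $Z$. So $z(p_i)=\tau\xi_i$, where the $\xi_i$ are homogeneous coordinates on the fibres of $D\to Z$.

Blow up the curve along $p_0(D)=\{z=\tau=0\}$. No marking outside $\{0\}\cup J$ meets this centre, since $\{0\}\cup J$ already has weight $1$. The result is a family of nodal curves, unchanged off $D$. Over $D$ it has a new rational tail with coordinate $z/\tau$, on which $p_0$ lies at $0$ and $p_i$ at $\xi_i$. These points do not all coincide. On the old component, a node replaces markings of total weight $1$. The family is therefore stable for $M^+$, and defines a proper birational morphism $\sigma:\mathrm{Bl}_ZM^-\to M^+$.

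Contracting the tail recovers the original curve and the action of any automorphism on it. The markings on the tail recover $[\xi_i]_{i\in J}$. So $\sigma$ is representable and quasi-finite. Since $M^+$ is smooth, $\sigma$ is an isomorphism by Zariski's main theorem. ∎

Passing $\lambda_J$ thus adds $\mathbf H_{r|s-|J|}(\mathbf H_{\mathbb P^{|J|-1}}-1)$ when $|J|\ge2$, and changes nothing when $|J|=1$. Summing over $J$, with $k=s-|J|$, gives (1). Summing (1) over $1\le r\le n$, with $s=n-r$, gives (2). Finally, (1) determines every $\mathbf H_{r|s}$ from the $\mathbf H_{0|n}$, by induction on $r+s$ and then on $r$. ∎
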